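\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rev}[1]{\overleftarrow{#1}}
\allowdisplaybreaks

\begin{document}

\title[A short proof of the reverse Goldbach theorems]{A short proof of the reverse Goldbach theorems and the refined Zsiflaw--Legeis theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rev{p}$ be the integer obtained by reversing the digits of a prime $p$ in a fixed base $b\geq 2$. We give short proofs of the following results of Harm and Johnston, with the same error terms:
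\begin{enumerate}
\item Asymptotics for the number of solutions of $N=p_1+\rev{p_2}+\rev{p_3}$ and of $N=p_1+p_2+\rev{p_3}$.
\item The solubility of $N=p_1+\rev{p_2}$ for almost all even $N$.
\item An asymptotic for the number of square-free values of $N-\rev{p}$.
\item The refined Zsiflaw--Legeis theorem, which counts reversed primes $\rev{p}\leq x$ in an arithmetic progression.
\end{enumerate}
The original proofs import a difficult estimate for exponential sums over the digits of primes. We prove the required estimate from scratch. The main simplification is an elementary treatment of the Type II sums, in which the Fourier analysis is reduced to one use of Parseval's identity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Reversed primes and Goldbach's problem}
Fix a base $b\geq 2$. Reading the base-$b$ digits of a prime $p$ from right to left produces a \emph{reversed prime} $\rev{p}$. In base $10$, for instance, $\rev{19}=91$ and $\rev{127}=721$. Building on the analytic theory developed in \cite{DMRSS,BS1,BS2,DRS}, Harm and Johnston \cite{HJ} recently obtained the following analogues of the classical results on Goldbach's problem.

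\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{HJ}}]\label{thm:ternary}
Each sufficiently large odd $N$ has representations of both of the forms
\[
N=p_1+\rev{p_2}+\rev{p_3}\qquad\text{and}\qquad N=p_1+p_2+\rev{p_3}.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{HJ}}]\label{thm:almost}
For every $A>0$, the number of even $N\leq x$ that are not of the form $p_1+\rev{p_2}$ is $O_{b,A}(x/(\log x)^A)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{HJ}}]\label{thm:sqfree}
For each sufficiently large $N$ there is a prime $p$ such that $N-\rev{p}$ is positive and square-free.
\end{theorem}

Our purpose is to give a simpler proof of these theorems, of their asymptotic forms, and of the distribution theorems behind them. The only substantial results that we quote are two classical ones: the Siegel--Walfisz theorem and Vinogradov's bound for linear exponential sums over primes. Nothing is quoted about digits.

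\subsection{Further notation and the Zsiflaw--Legeis theorems}
Let $\varepsilon_i(n)$ be the coefficient of $b^i$ in the base-$b$ expansion of $n$, and let $\cB_L=[b^{L-1},b^L)\cap\Z$. Thus
\[
\rev{n}=\sum_{0\leq i<L}\varepsilon_i(n)b^{L-1-i}\qquad(n\in\cB_L).
\]
Put $W=b^3-b$. Let $\fB$ be the set of positive integers with leading digit coprime to $b$, and let $\fB(x)=\fB\cap[1,x]$. The set $\fB(x)$ is a union of $O_b(\log x)$ intervals of integers. Since $\fB$ contains the integers in every interval $[b^j,2b^j)$,
\begin{equation}\label{eq:Bsize}
\#\fB(x)\gg_b x\qquad(x\geq 2).
\end{equation}
We count reversed primes with the weight
\[
\lambda(n)=\one_{(n,W)=1}\sum_{p:\ \rev{p}=n}\log p,
\]
which is $O_b(\log 2n)$. Their expected share in the class $a$ modulo $q$ is
\[
\sigma(a,q)=\frac{(q,W)}{\varphi((q,W))}\,\frac{\one_{(a,q,W)=1}}{q}.
\]

An analogue of the Siegel--Walfisz theorem for reversed primes of a given length was found by Bhowmik and Suzuki \cite{BS1} for large bases. It was extended to all bases by the same authors \cite{BS2} and, independently, by Dartyge, Rivat and Swaenepoel \cite{DRS}. We prove the two versions that appear in \cite{HJ}.

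\begin{theorem}[{\cite[Theorem 1.8]{HJ}}]\label{thm:fixed}
There is an effectively computable $c=c(b)>0$ such that, for $a\in\Z$ and $1\leq q\leq\exp(c\sqrt{L})$,
\[
\sum_{\substack{n\in\cB_L\\ n\equiv a\,(q)}}\lambda(n)=\sigma(a,q)\frac{\varphi(b)}{b}b^L+O_b\big(b^L\exp(-c\sqrt{L})\big).
\]
\end{theorem}

\begin{theorem}[{Refined Zsiflaw--Legeis theorem, \cite[Theorem 1.9]{HJ}}]\label{thm:refined}
For $A>0$, $x\geq2$, $a\in\Z$ and all $q\geq 1$,
\[
\sum_{\substack{n\leq x\\ n\equiv a\,(q)}}\lambda(n)=\sigma(a,q)\,\#\fB(x)+O_{b,A}\left(\frac{x}{(\log x)^A}\right).
\]
\end{theorem}

\subsection{Asymptotics for Theorems \ref{thm:ternary} and \ref{thm:sqfree}}
Let $\Lambda'(n)$ equal $\log n$ if $n$ is prime and $0$ otherwise. With all variables running over the positive integers, define
\begin{align*}
\cR_{1,1}(N)&=\sum_{n_1+n_2=N}\Lambda'(n_1)\lambda(n_2),\\
\cR_{1,2}(N)&=\sum_{n_1+n_2+n_3=N}\Lambda'(n_1)\lambda(n_2)\lambda(n_3),\\
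\cR_{2,1}(N)&=\sum_{n_1+n_2+n_3=N}\Lambda'(n_1)\Lambda'(n_2)\lambda(n_3).
\end{align*}
Let $\cS_{1,2}(N)$ count the solutions of $n_1+n_2+n_3=N$ with $n_2,n_3\in\fB$, and let $\cS_{2,1}(N)$ count those with $n_3\in\fB$. For $k=2,3$, the singular series is
\begin{equation}\label{eq:sing}
\fS_k(N)=\prod_{\substack{p\mid W\\ p\mid N}}\left(1-\Big(\frac{-1}{p-1}\Big)^{k-1}\right)\prod_{\substack{p\mid W\\ p\nmid N}}\left(1-\Big(\frac{-1}{p-1}\Big)^{k}\right).
\end{equation}

\begin{theorem}[{\cite[Theorems 1.10 and 1.11]{HJ}}]\label{thm:ternaryasym}
For $(i,j)\in\{(1,2),(2,1)\}$ and $A>0$,
\[
\cR_{i,j}(N)=\fS_3(N)\cS_{i,j}(N)+O_{b,A}\left(\frac{N^2}{(\log N)^A}\right).
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.13]{HJ}}]\label{thm:sqfreeasym}
For $A>0$,
\[
\sum_{n<N}\lambda(n)\mu^2(N-n)=\frac{\fS_{\square}(N)}{\zeta(2)}\#\fB(N)+O_{b,A}\left(\frac{N}{(\log N)^A}\right),
\]
where
\[
\fS_{\square}(N)=\prod_{p\mid W}\left(1+\frac{1}{p^2-1}\right)\prod_{\substack{p\mid W\\ p\nmid N}}\left(1-\frac{1}{p^2-p}\right).
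\]
\end{theorem}

We have $\fS_{\square}(N)\gg_b1$ for all $N$, and $\fS_k(N)\gg_b1$ when $N\equiv k\pmod 2$. Also $\cS_{2,1}(N)\geq\cS_{1,2}(N)\geq(\#\fB(N/3))^2$. In view of \eqref{eq:Bsize}, these two asymptotics imply Theorems \ref{thm:ternary} and \ref{thm:sqfree}.

\subsection{Comparison with earlier work}
The difficulty in all of these theorems is to find cancellation in sums of $\Lambda(n)e(h\rev{n}/q+\beta n)$. Harm and Johnston obtain it from \cite[Theorem 3]{BS2}, whose proof takes up most of that paper. Both \cite{BS2} and \cite{DRS} follow the method of Mauduit and Rivat \cite{MR10}; see also \cite{MMR}. In this method the Type II sums are differenced and expanded in several Fourier variables, and one then needs delicate moment bounds for the Fourier transform of the digital function. A later method of Mauduit and Rivat \cite{MR15} needs only a uniform bound for this transform, but uses two rounds of differencing and a longer Fourier analysis. M\"ullner and Shubin \cite{MuSh} treat related sums by a reduction to Gowers norms.

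From \cite{MR15} we borrow the idea of isolating a window of digits. The low digits of $mn$ and $m'n$ agree when $m$ and $m'$ are congruent modulo a power of $b$, and the high digits rarely change when $n$ is shifted slightly. What remains is a correlation along two Beatty sequences. Digital sums along Beatty sequences, with an average over the slope, were studied by M\"ullner and Spiegelhofer \cite{MuSp}, and along pairs of such sequences by Shubin \cite{Sh}.

The step that we have not seen elsewhere is our estimate for this correlation, Lemma \ref{lem:corr}. The two slopes differ by an integer $s$, and the resulting shift $sn$ enters only one of the two factors. A spacing argument lets us treat this shift as a free variable, and Parseval's identity finishes the proof. We need no second differencing, no smoothing, and no moment bound other than Parseval's.

The remaining deductions are also shortened, by comparing $\lambda$ with a simple model $\nu$ that is symmetric under reversal. This removes the main term calculations of \cite[\S2.2 and \S\S4.2--4.3]{HJ}, and lets one mean square estimate serve for both Theorem \ref{thm:almost} and Theorem \ref{thm:ternaryasym}.

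\subsection{Outline of paper}
Section \ref{sec:exp} contains the exponential sum estimate. The Zsiflaw--Legeis theorems are deduced in Section \ref{sec:ZL}, and the additive results in Sections \ref{sec:add} and \ref{sec:sq}. Section \ref{sec:disc} comments on the scope of the method.

From now on, implied constants and the positive constants $c,c_1,c_2,\ldots$ may depend on $b$. Implied constants may also depend on the exponents $A$ and $C$ where these occur. We write $e(t)=\exp(2\pi it)$, and $\|t\|$ for the distance from $t$ to $\Z$. The symbols $\Lambda$, $\mu$ and $\varphi$ have their usual meanings, and $p$ is always prime.

\section{A precursor: exponential sums over reversed primes}\label{sec:exp}
The goal of this section is the following bound. Up to the power of $L$, the case $\beta=0$ is due to \cite{BS2,DRS}, and it was observed in \cite{HJ} that the method of \cite{BS2} allows a linear twist.

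\begin{proposition}\label{prop:exp}
Let $L\geq1$, $q\geq2$ and $h$ be integers with $q\nmid(b^2-1)b^Lh$. For every $\beta\in\R$ and every interval $I\subseteq\cB_L$,
\[
\sum_{n\in I}\Lambda(n)e\left(\frac{h\rev{n}}{q}+\beta n\right)\ll L^2b^L\exp\left(-\frac{c_1L}{\log q}\right),
\]
with effectively computable constants.
\end{proposition}

\subsection{Setting up}
Put
\[
X=b^L,\qquad \ell=\lfloor L/25\rfloor,\qquad B=b^{\ell},
\]
and for all integers $n\geq0$ define
\[
f(n)=e\bigg(\sum_{0\leq i<L}\alpha_i\varepsilon_i(n)\bigg),\qquad \alpha_i=\frac{hb^{L-1-i}}{q}+\beta b^i.
\]
Then $f(n)=e(h\rev{n}/q+\beta n)$ on $\cB_L$, and
\begin{equation}\label{eq:mult}
f(u+b^kv)=f(u)f(b^kv)\qquad(0\leq u<b^k,\ v\geq0).
\end{equation}
The one further property of $f$ that we need is that its Fourier transform is small on each window of $\ell$ digits. The argument for this is standard; compare \cite{BS2,DMRSS,May}.

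\begin{lemma}\label{lem:fourier}
We have
\[
\delta:=\max_{0\leq k\leq L-\ell}\ \sup_{\theta\in\R}\bigg|\frac1B\sum_{0\leq v<B}f(b^kv)e(\theta v)\bigg|\ll\exp\left(-\frac{c_2L}{\log q}\right).
\]
\end{lemma}

\begin{proof}
Let $t_i=\alpha_i+\theta b^{i-k}$. Summing over each digit of $v$ separately and using $|1+e(t)|\leq2-8\|t\|^2$, we see that the modulus in question is
\[
\prod_{k\leq i<k+\ell}\bigg|\frac1b\sum_{0\leq d<b}e(dt_i)\bigg|\leq\exp\bigg(-\frac8b\sum_{k\leq i<k+\ell}\|t_i\|^2\bigg).
\]
For $k\leq i\leq k+\ell-2$, the number
\[
\gamma_i=bt_i-t_{i+1}=(b^2-1)b^{L-2-i}h/q
\]
is not an integer, so $\|\gamma_i\|\geq1/q$. Now $\gamma_{i-1}=b\gamma_i$, and $\|b\gamma\|=b\|\gamma\|$ whenever $\|\gamma\|\leq1/(2b)$. Hence any $\lceil\log q/\log b\rceil+1$ consecutive indices include one with $\|\gamma_i\|>1/(2b)$. For this index, $\max(\|t_i\|,\|t_{i+1}\|)\geq1/(2b(b+1))$. So $\sum\|t_i\|^2\geq c\ell/\log q-O(1)$, which proves the lemma.
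\end{proof}

Let $K=\lfloor\exp(c_3L/\log q)\rfloor$, with $c_3$ sufficiently small. Proposition \ref{prop:exp} is trivial when $L/\log q$ is bounded, so we may assume that
\begin{equation}\label{eq:K}
K\geq2b,\qquad K^2\leq B,\qquad\delta\leq K^{-4}.
\end{equation}

\subsection{Type I sums}
Here we use the familiar device of applying Parseval's identity to the low digits and the uniform bound to the next window.

\begin{lemma}\label{lem:typeI}
If $m\leq B^{10}$, $(m,b)=1$ and $t\leq X$, then
\[
\sum_{\substack{n\leq t,\ m\mid n\\ (n,b)=1}}f(n)\ll\frac{X}{mK}.
\]
\end{lemma}

\begin{proof}
Let $H$ be the power of $b$ with $m<H\leq bm$, and note that $H^2B\leq X/K$. Divide the range into blocks $[n_0,n_0+H^2B)$ with $H^2B\mid n_0$. The incomplete block contributes $O(H^2B/m)$, which is acceptable.

In a complete block write $n=n_0+u_1+Hu_2+H^2u_3$, where $0\leq u_1,u_2<H$ and $0\leq u_3<B$. Detect the condition $m\mid n$ by additive characters. By \eqref{eq:mult} the sum factorises, and the sum over $u_3$ has modulus at most $\delta B$. So the block contributes at most
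\[
\frac{\delta B}{m}\sum_{a\,(m)}\bigg|\sum_{\substack{0\leq u_1<H\\(u_1,b)=1}}f(u_1)e\Big(\frac{au_1}{m}\Big)\bigg|\,\bigg|\sum_{0\leq u_2<H}f(Hu_2)e\Big(\frac{aHu_2}{m}\Big)\bigg|.
\]
Since $(H,m)=1$, the mean square over $a$ of either inner sum is at most the number of pairs $0\leq u,u'<H$ with $u\equiv u'\pmod m$, which is at most $bH$. By the Cauchy--Schwarz inequality the block contributes $O(\delta BH)$. There are $O(X/(H^2B))$ complete blocks, and they give $O(\delta X/m)$ in total.
\end{proof}

\subsection{Type II sums}
Call a real number $\xi$ \emph{good} if
\[
\|j\xi\|\geq\frac{1}{KB^2}\qquad\text{for all }1\leq j<B^2.
\]
The next lemma is the heart of the paper.

\begin{lemma}\label{lem:corr}
Let $P$ be a power of $b$ with $PB\leq X$. Let $m,m'\in(P,KP]$ be distinct integers such that $m\equiv m'\pmod P$ and $m/P$ is good. If $N\geq B^3$ and $I\subseteq[1,N]$ is an interval, then
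\[
\sum_{n\in I}f(m'n)\overline{f(mn)}\ll\frac NK.
\]
\end{lemma}

\begin{proof}
Write $\xi=m/P$ and $m'=m+sP$, so that $s$ is an integer with $0<|s|<K$. Put $R=\lfloor B/K^2\rfloor\geq1$.

\smallskip\noindent\textbf{Step 1: Reduction to one window.}
Let $g$ be the function on $\Z$ of period $B$ with $g(v)=f(Pv)$ for $0\leq v<B$. By \eqref{eq:mult},
\[
f(u)=f(u\bmod P)\,g(\lfloor u/P\rfloor)\,f\big(PB\lfloor u/(PB)\rfloor\big).
\]
The first factor is the same at $u=mn$ and at $u=m'n$. Hence
\[
f(m'n)\overline{f(mn)}=\psi(n)\,g(\lfloor\xi n\rfloor+sn)\,\overline{g(\lfloor\xi n\rfloor)},
\]
where $\psi(n)$ has modulus $1$ and depends only on $\lfloor mn/(PB)\rfloor$ and $\lfloor m'n/(PB)\rfloor$. The function $\psi$ changes value $O(KN/B)$ times on $[1,2N]$. It is therefore constant on $[n,n+R)$ for all but $O(RKN/B)=O(N/K)$ integers $n\leq N$.

Replace $n$ by $n+r$ in the summand and average over $0\leq r<R$. This changes the sum by $O(R)=O(N/K)$, and so
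\begin{equation}\label{eq:step1}
\bigg|\sum_{n\in I}f(m'n)\overline{f(mn)}\bigg|\leq\sum_{n\leq N}\Phi(\xi n,sn)+O\left(\frac NK\right),
\end{equation}
where, for $y\in\R$ and $z\in\Z$,
\[
\Phi(y,z)=\bigg|\frac1R\sum_{0\leq r<R}g(z+\lfloor y+\xi r\rfloor+sr)\,\overline{g(\lfloor y+\xi r\rfloor)}\bigg|.
\]
Note that $0\leq\Phi\leq1$, and that $\Phi$ has period $B$ in each variable.

\smallskip\noindent\textbf{Step 2: The average over $z$.}
Fix $y$, and put $\kappa_r=\overline{g(\lfloor y+\xi r\rfloor)}$ and $v_r=\lfloor y+\xi r\rfloor+sr=\lfloor y+rm'/P\rfloor$. As $1\leq v_{r+1}-v_r\leq K$ and $KR\leq B$, the integers $v_0,\ldots,v_{R-1}$ are distinct modulo $B$. Expand $g(v)=\sum_{a\,(B)}\widehat g(a)e(av/B)$, where $|\widehat g(a)|\leq\delta$ by the definition of $\delta$. Parseval's identity gives
\[
\frac1B\sum_{z\,(B)}\Phi(y,z)^2=\sum_{a\,(B)}|\widehat g(a)|^2\bigg|\frac1R\sum_{0\leq r<R}\kappa_re\Big(\frac{av_r}{B}\Big)\bigg|^2\leq\frac{\delta^2B}{R}\ll K^{-6}.
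\]
Multiplication by $s$ is at most $K$-to-one modulo $B$. So, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:step2}
\sum_{n_0\,(B)}\Phi(y,sn_0)\leq K\sum_{z\,(B)}\Phi(y,z)\ll\frac{B}{K^2}\qquad\text{for every }y\in\R.
\end{equation}

\smallskip\noindent\textbf{Step 3: Separating the variables.}
Fix $n_0$, and let $n=n_0+Bj$ with $0\leq j<B^2$. Then $sn\equiv sn_0\pmod B$. Since $\xi$ is good, the $B^2$ points $\xi n$ are at least $1/(KB)$ apart on the circle $\R/B\Z$. An arc of length $\tau$ thus contains at most $KB\tau+1$ of them.

The function $y\mapsto\Phi(y,sn_0)$ can change value only where some $y+\xi r$ is an integer. So the circle splits into at most $BR$ half-open arcs, on each of which this function is constant. It follows that
\[
\sum_{0\leq j<B^2}\Phi\big(\xi(n_0+Bj),sn_0\big)\leq KB\int_0^B\Phi(y,sn_0)\,\mathrm{d}y+BR.
\]
Sum this over $B$ consecutive values of $n_0$ and apply \eqref{eq:step2}. We find that the sum of $\Phi(\xi n,sn)$ over any $B^3$ consecutive integers $n$ is
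\[
\ll KB\cdot B\cdot\frac{B}{K^2}+B^2R\ll\frac{B^3}{K}.
\]
Since $[1,N]$ is covered by at most $2N/B^3$ such runs, the lemma follows from \eqref{eq:step1}.
\end{proof}

\begin{lemma}\label{lem:typeII}
Let $M,N\geq B^5$ with $MN\leq X$. For any $t$ and any complex numbers with $|a_m|,|a'_n|\leq1$,
\[
\sum_{M<m\leq2M}\ \sum_{\substack{N<n\leq2N\\ mn\leq t}}a_ma'_nf(mn)\ll\frac{MN}{\sqrt K}.
\]
\end{lemma}

\begin{proof}
By symmetry, suppose that $M\leq N$. Let $P$ be the power of $b$ with $2M/K\leq P<2bM/K$. By \eqref{eq:K}, we have $(M,2M]\subseteq(P,KP]$ and $P\geq KB^4$. Also $PB\leq X^{1/2}B\leq X$. Sort the integers $m\in(M,2M]$ into classes modulo $P$. Each class has at most $K$ members, and whether $m/P$ is good depends only on the class.

For a given $j$, put $d=(j,P)$. As $m$ runs modulo $P$, the number $jm/P$ runs $d$ times through the multiples of $d/P$ modulo $1$. So $\|jm/P\|<1/(KB^2)$ for at most $2P/(KB^2)+d$ classes. Summing over $j<B^2$, at most $2P/K+B^4\leq3P/K$ classes fail to be good. These contribute $O(PN)=O(MN/K)$.

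For a good class $\mathcal C$, the Cauchy--Schwarz inequality and Lemma \ref{lem:corr} give
\begin{align*}
\bigg|\sum_{N<n\leq2N}a'_n\sum_{\substack{m\in\mathcal C\\ mn\leq t}}a_mf(mn)\bigg|^2
&\ll N\sum_{m,m'\in\mathcal C}\bigg|\sum_{\substack{N<n\leq2N\\ n\leq t/\max(m,m')}}f(m'n)\overline{f(mn)}\bigg|\\
&\ll N\left(KN+K^2\cdot\frac NK\right)\ll KN^2.
\end{align*}
Hence the good classes contribute $O(PN\sqrt K)=O(MN/\sqrt K)$.
\end{proof}

\subsection{The proof of Proposition \ref{prop:exp}}
It suffices to show that
\begin{equation}\label{eq:goal}
\sum_{\substack{n\leq t\\(n,b)=1}}\Lambda(n)f(n)\ll\frac{L^2X}{\sqrt K}\qquad(t\leq X),
\end{equation}
because the terms with $(n,b)>1$ contribute $O(L)$. Put $U=B^5$. We use Vaughan's identity in the form
\[
\Lambda=\Lambda_{\leq U}+\mu_{\leq U}*\log-(\mu_{\leq U}*\Lambda_{\leq U})*1+\mu_{>U}*(\Lambda_{>U}*1),
\]
where $*$ is Dirichlet convolution and the subscripts restrict the support. It is obtained by splitting $\mu$ in the equation $\Lambda_{>U}=\mu*\Lambda_{>U}*1$. Both bracketed functions are bounded in modulus by $\Lambda*1=\log$.

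The first term contributes $O(U)$ to \eqref{eq:goal}. By Lemma \ref{lem:typeI} and partial summation, the second and third contribute
\[
\ll L\sum_{m\leq U^2}\frac{X}{mK}\ll\frac{L^2X}{K}.
\]
In the fourth term both variables exceed $U$. Absorb the coprimality condition into the coefficients, and split into dyadic ranges with $M=2^iU$, $N=2^jU$ and $MN\leq X$. The sum of $MN$ over these ranges is $O(LX)$, so Lemma \ref{lem:typeII} bounds this term by $O(L^2X/\sqrt K)$. This proves \eqref{eq:goal}.\qed

\section{Proof of Theorems \ref{thm:fixed} and \ref{thm:refined}}\label{sec:ZL}
We use the Siegel--Walfisz theorem in the following form.

\begin{lemma}[{See \cite[\S11.3]{MV}}]\label{lem:SW}
There is an effective absolute constant $c_0>0$ such that, for $C>0$, $x\geq2$, $0\leq y\leq x$ and $d\leq(\log x)^C$,
\[
\sum_{\substack{n\leq y\\ n\equiv a\,(d)}}\Lambda'(n)=\frac{\one_{(a,d)=1}}{\varphi(d)}\,y+O_C\big(x\exp(-c_0\sqrt{\log x})\big).
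\]
For a fixed modulus $d$, the implied constant can be taken to be effective.
\end{lemma}

\subsection{A model for the reversed primes}
We model the primes by $w$ and the reversed primes by $\nu$, where
\[
w(n)=\frac{W}{\varphi(W)}\one_{(n,W)=1},\qquad\nu(n)=w(n)\one_{n\in\fB}.
\]
Let $D=(q,W)$. The progression $a+q\Z$ runs periodically through the $W/D$ classes modulo $W$ that are congruent to $a$ modulo $D$. Of these, $\one_{(a,D)=1}\varphi(W)/\varphi(D)$ are reduced. So, for any interval of integers $J$,
\begin{equation}\label{eq:wAP}
\sum_{\substack{n\in J\\ n\equiv a\,(q)}}w(n)=\sigma(a,q)\,\#J+O(1).
\end{equation}

We now compare $\lambda$ with $\nu$. The division into two cases below comes from \cite{BS1}. The idea of fixing the leading digits of $\rev{p}$ by a congruence on $p$ comes from \cite{HJ}.

\begin{proposition}\label{prop:model}
There is an effective $c=c(b)>0$ with the following property. Let $C>0$, let $1\leq\eta\leq L$ with $b^\eta\leq L^C$, and let $I=[rb^{L-\eta},(r+1)b^{L-\eta})$ with $r\in\cB_\eta$. Then, for $h\in\Z$ and $1\leq q\leq\exp(c\sqrt L)$,
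\begin{equation}\label{eq:model}
\sum_{n\in I}(\lambda(n)-\nu(n))e(hn/q)\ll b^L\exp(-c\sqrt L).
\end{equation}
The implied constant is effective when $\eta=1$.
\end{proposition}

\begin{proof}
We may assume that $L$ is large. Only $n$ coprime to $b$ contribute, and the map $n\mapsto m=\rev{n}$ takes these $n\in I$ bijectively onto
\[
\mathcal M=\{m\in\cB_L\cap\fB:\ m\equiv\rev{r}\pmod{b^\eta}\}.
\]
As $b$ is its own inverse modulo $b^2-1$,
\begin{equation}\label{eq:cong}
n=\rev{m}\equiv b^{L-1}m\pmod{b^2-1}.
\end{equation}
So $(n,b^2-1)=(m,b^2-1)$. Also, $n\in\fB$ exactly when $(m,b)=1$. It follows that $\nu(n)=w(m)$. Since a large prime is coprime to $b^2-1$, we also have $\lambda(n)=\Lambda'(m)$. Thus the sum in \eqref{eq:model} equals
\begin{equation}\label{eq:reversed}
\sum_{m\in\mathcal M}(\Lambda'(m)-w(m))e(h\rev{m}/q).
\end{equation}

\smallskip\noindent\textbf{Case 1:} $q\nmid(b^2-1)b^Lh$.
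We bound the two parts separately. On $I$ the function $\nu$ has period $W$, and $Wh/q\notin\Z$. Summing geometric series shows that $\nu$ contributes $O(q)$ to \eqref{eq:model}.

For the part of \eqref{eq:reversed} involving $\Lambda'$, detect the congruence in $\mathcal M$ by averaging over the additive characters modulo $b^\eta$. The set $\cB_L\cap\fB$ is a union of fewer than $b$ intervals, and replacing $\Lambda'$ by $\Lambda$ costs $O(Lb^{L/2})$. Proposition \ref{prop:exp} then gives the bound
\[
\ll L^2b^L\exp\big(-(c_1/c)\sqrt L\big)+Lb^{L/2},
\]
which suffices when $c^2<c_1$.

\smallskip\noindent\textbf{Case 2:} $q\mid(b^2-1)b^Lh$.
Let $k=\lfloor\log q/\log2\rfloor+1\leq L$. No prime divides $q$ more than $k$ times, so $q\mid(b^2-1)b^kh$. By \eqref{eq:cong}, the value of $e(h\rev{m}/q)$ is then determined by the $k$ leading digits of $m$ and the class of $m$ modulo $b^2-1$.

Fixing these data splits \eqref{eq:reversed} into $O(b^k)$ pieces. Up to a factor of modulus $1$, each piece is the sum of $\Lambda'-w$ over an interval intersected with one class modulo $d=(b^2-1)b^\eta$. Since $d$ and $W$ have the same prime factors, $w(m)=\one_{(m,d)=1}d/\varphi(d)$. By Lemma \ref{lem:SW}, each piece is $O(b^L\exp(-c_0\sqrt{L\log b}))$, and the constant is effective when $\eta=1$. Finally, $b^k\leq bq^{\log b/\log2}$, so \eqref{eq:model} follows if $c$ is small enough.
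\end{proof}

\subsection{Proof of Theorem \ref{thm:fixed}}
Take $\eta=1$ in \eqref{eq:model} and sum over $1\leq r<b$. Multiply by $e(-ha/q)$ and average over $h$ modulo $q$. This replaces $\lambda$ by $\nu$ in the sum to be estimated, with an acceptable error. Now apply \eqref{eq:wAP} to the $\varphi(b)$ intervals of length $b^{L-1}$ that make up $\cB_L\cap\fB$.\qed

\subsection{Proof of Theorem \ref{thm:refined}}
We first extend \eqref{eq:model} to arbitrary initial segments.

\begin{lemma}\label{lem:major}
For $A>0$, $x\geq2$, $y\leq x$, $h\in\Z$ and $1\leq q\leq(\log x)^A$,
\[
\sum_{n\leq y}(\lambda(n)-\nu(n))e(hn/q)\ll\frac{x}{(\log x)^A}.
\]
\end{lemma}

\begin{proof}
Let $x$ be large, and choose $\eta$ with $(\log x)^{A+1}\leq b^\eta<b(\log x)^{A+1}$. Proposition \ref{prop:model} applies, with $C=A+2$, whenever $\sqrt x\leq b^L\leq bx$. Apart from $O(\sqrt x+xb^{-\eta})$ integers, $[1,y]$ is a disjoint union of $O(b^\eta\log x)$ of the corresponding intervals $I$. Use \eqref{eq:model} on each of them, and bound each remaining term by $O(\log x)$.
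\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:refined}]
If $q>(\log x)^{A+1}$, then the sum and the main term are both $O((x/q+1)\log x)$, and the result is trivial. Otherwise, Lemma \ref{lem:major} with exponent $A+1$ and orthogonality let us replace $\lambda$ by $\nu$. Then apply \eqref{eq:wAP} to the $O(\log x)$ intervals that make up $\fB(x)$.
\end{proof}

\section{Proof of Theorems \ref{thm:almost} and \ref{thm:ternaryasym}}\label{sec:add}
We follow the classical route, going back to Chudakov, van der Corput and Estermann, of estimating the binary problem in mean square. We need Vinogradov's bound.

\begin{lemma}[{See \cite[Chapter 25]{Dav}}]\label{lem:vino}
If $x\geq2$, $(h,q)=1$ and $|\alpha-h/q|\leq q^{-2}$, then
\[
S(\alpha):=\sum_{n\leq x}\Lambda'(n)e(n\alpha)\ll\big(xq^{-1/2}+x^{4/5}+(xq)^{1/2}\big)(\log x)^4.
\]
\end{lemma}

We also use the interpretation of the singular series as a local density:
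\begin{equation}\label{eq:density}
\fS_k(N)=\frac{W}{\varphi(W)^k}\,\#\{a_1,\ldots,a_k\in(\Z/W\Z)^\times:\ a_1+\cdots+a_k\equiv N\}.
\end{equation}
To check this, note that the right-hand side is multiplicative in $W$, and is the same for a power of $p$ as for $p$ itself. Modulo $p$, orthogonality shows that the number of solutions is $\big((p-1)^k+(-1)^k(p\one_{p\mid N}-1)\big)/p$. This agrees with \eqref{eq:sing}.

\subsection{A mean square estimate}

\begin{proposition}\label{prop:mean}
For $A>0$ and $x\geq2$,
\[
\sum_{N\leq x}\big|\cR_{1,1}(N)-\fS_2(N)\#\fB(N)\big|^2\ll\frac{x^3}{(\log x)^A}.
\]
\end{proposition}

\begin{proof}
Let $x$ be large and put $E(\alpha)=\sum_{n\leq x}(\lambda(n)-\nu(n))e(n\alpha)$. We claim that
\begin{equation}\label{eq:min}
\min(|S(\alpha)|,|E(\alpha)|)\ll\frac{x}{(\log x)^A}\qquad(\alpha\in\R).
\end{equation}
Let $Q=(\log x)^{2A+8}$. Dirichlet's approximation theorem provides a reduced fraction $h/q$ with $q\leq x/Q$ and $|\alpha-h/q|\leq Q/(qx)$. If $q>Q$, then Lemma \ref{lem:vino} gives the claimed bound for $S(\alpha)$. If $q\leq Q$, then Lemma \ref{lem:major} with exponent $3A+8$ gives it for $E(\alpha)$, since partial summation loses only a factor $O(1+x|\alpha-h/q|)=O(Q)$.

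By \eqref{eq:min} and Parseval's identity,
\begin{align*}
\sum_{N\leq x}\bigg|\cR_{1,1}(N)-\sum_{n<N}\nu(n)\Lambda'(N-n)\bigg|^2
&\leq\int_0^1|S(\alpha)E(\alpha)|^2\,\mathrm{d}\alpha\\
&\ll\frac{x^2}{(\log x)^{2A}}\int_0^1\big(|S(\alpha)|^2+|E(\alpha)|^2\big)\,\mathrm{d}\alpha\\
&\ll\frac{x^3}{(\log x)^{2A-2}}.
\end{align*}
In the sum involving $\nu$, split $\fB(N-1)$ into $O(\log x)$ intervals, and sort $n$ into the reduced classes $a$ modulo $W$. Lemma \ref{lem:SW} with $d=W$ gives, for $N\leq x$,
\[
\sum_{n<N}\nu(n)\Lambda'(N-n)=\frac{W}{\varphi(W)}\sum_{\substack{a\,(W)\\(a,W)=1}}\frac{\one_{(N-a,W)=1}}{\varphi(W)}\,\#\fB(N)+O\left(\frac{x}{(\log x)^A}\right).
\]
By \eqref{eq:density} the main term is $\fS_2(N)\#\fB(N)$. As $A$ is arbitrary, we are done.
\end{proof}

\subsection{Proof of Theorem \ref{thm:almost}}
By \eqref{eq:Bsize}, each even $N\in(x/2,x]$ with $\cR_{1,1}(N)=0$ contributes $\gg x^2$ to the sum in Proposition \ref{prop:mean}. So there are $O(x/(\log x)^A)$ such $N$. Summing over dyadic intervals completes the proof.\qed

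\subsection{Proof of Theorem \ref{thm:ternaryasym}}
Let $(u,\cA)=(\lambda,\fB)$ if $(i,j)=(1,2)$, and let $(u,\cA)=(\Lambda',\N)$ if $(i,j)=(2,1)$. By Theorem \ref{thm:refined} and Lemma \ref{lem:SW} respectively,
\begin{equation}\label{eq:uAP}
\sum_{\substack{n\leq y\\ n\equiv a\,(W)}}u(n)=\frac{\one_{(a,W)=1}}{\varphi(W)}\sum_{\substack{n\leq y\\ n\in\cA}}1+O\left(\frac{N}{(\log N)^A}\right)\qquad(y\leq N).
\end{equation}
In both cases $\cR_{i,j}(N)=\sum_{n<N}u(n)\cR_{1,1}(N-n)$ and $u(n)\ll\log N$. The Cauchy--Schwarz inequality and Proposition \ref{prop:mean}, with exponent $2A+2$, give
\[
\cR_{i,j}(N)=\sum_{n<N}u(n)\,\fS_2(N-n)\,\#\fB(N-n)+O\left(\frac{N^2}{(\log N)^A}\right).
\]
Here $\fS_2(N-n)$ depends only on $n$ modulo $W$, while $\#\fB(N-n)$ is monotonic in $n$ and at most $N$. Partial summation with \eqref{eq:uAP} therefore yields
\[
\cR_{i,j}(N)=\bigg(\frac{1}{\varphi(W)}\sum_{\substack{a\,(W)\\(a,W)=1}}\fS_2(N-a)\bigg)\sum_{\substack{n<N\\ n\in\cA}}\#\fB(N-n)+O\left(\frac{N^2}{(\log N)^A}\right).
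\]
The bracket equals $\fS_3(N)$ by \eqref{eq:density}, and the last sum is $\cS_{i,j}(N)+O(N)$.\qed

\section{Proof of Theorem \ref{thm:sqfreeasym}}\label{sec:sq}
As in \cite{HJ}, we use the standard argument for a prime plus a square-free number. Let $N$ be large and put $Z=(\log N)^{A+1}$. Since $\mu^2(m)=\sum_{d^2\mid m}\mu(d)$,
\[
\sum_{n<N}\lambda(n)\mu^2(N-n)=\sum_{d\geq1}\mu(d)\sum_{\substack{n<N\\ n\equiv N\,(d^2)}}\lambda(n).
\]
The inner sum has at most $N/d^2$ terms, so those $d>Z$ contribute $O(N\log N/Z)$. For $d\leq Z$, apply Theorem \ref{thm:refined} with exponent $2A+1$. As $\sigma(N,d^2)\ll d^{-2}$, we may complete the resulting sum over $d$, and we obtain
\[
\#\fB(N)\sum_{d\geq1}\mu(d)\sigma(N,d^2)+O\left(\frac{N}{(\log N)^A}\right).
\]
The function $\sigma(N,q)$ is multiplicative in $q$, so the series equals
\[
\prod_{p\nmid W}\left(1-\frac1{p^2}\right)\prod_{\substack{p\mid W\\ p\nmid N}}\left(1-\frac1{p^2-p}\right)=\frac{\fS_{\square}(N)}{\zeta(2)}.
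\]
This proves the theorem.\qed

\section{Further discussion}\label{sec:disc}
The proof of \eqref{eq:goal} uses only $|f|=1$, the factorisation \eqref{eq:mult} and the inequalities \eqref{eq:K}. It is therefore not specific to reversal. For example, take every $\alpha_i$ equal to a fixed $\alpha$ with $(b-1)\alpha\notin\Z$. Then $\gamma_i=(b-1)\alpha$ in the proof of Lemma \ref{lem:fourier}, and $K$ can be taken to be a small power of $X$. This recovers the power saving of Mauduit and Rivat \cite{MR10} for the sum of the digits of primes.

Like the original argument, Section \ref{sec:add} relies on an ordinary prime summand to control the minor arcs. It does not settle the conjectures of \cite{HJ} on sums of reversed primes alone.

\end{document}
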